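\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title[Thirty traces]{Thirty traces for pairs in $\SL(4,\C)$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Gongopadhyay and Lawton that 30
explicit traces, 15 of them algebraically independent, form a coordinate system
of least possible size on the $\SL(4,\C)$-character variety of a rank 2 free
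group. The computer calculations behind the original proof are replaced by a
short argument with commuting variables. The reduction to 22 traces for pairs in
$\SU(3,1)$ follows.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Vogt and Fricke, every polynomial conjugation
invariant of a pair $(A,B)$ in $\SL(2,\C)$ is a polynomial in the traces of $A$,
$B$ and $AB$; see Goldman \cite{gold}. For pairs in $\SL(3,\C)$ nine traces are
needed, and Lawton \cite{law} found the relation among them. Gongopadhyay and
Lawton \cite{GL} settled the next case. They showed that 30 explicit traces
generate the invariants of pairs in $\SL(4,\C)$, that no smaller set of
invariants does so, and that 15 of these traces form a maximal algebraically
independent set. From this they obtained 22 trace coordinates for pairs in
$\SU(3,1)$.

Most of the difficulty lies in a result that they quote: the invariants of two
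arbitrary $4\times4$ matrices are minimally generated by 32 traces. Drensky and
Sadikova \cite{ds} determined the generators as a $\mathrm{GL}(2)$-module by
calculations in Maple. Djokovi\'c \cite{do} found the words used in \cite{GL} by
a second computation, enlarging Teranishi's system of parameters \cite{ter}
until it accounts for the Hilbert series. Both computations stop in degree 10
because of a bound due to Vaughan-Lee \cite{vl}, itself obtained by machine. The
later determination of all the relations in \cite{egt} takes the generators as
known. To pass to $\SL(4,\C)$, the proof in \cite{GL} also uses a filtration
argument from \cite{law2}, a local model of the character variety at the trivial
representation, and the method of \cite{law3}.

Here we prove the whole statement (Theorem \ref{main}), together with the theorem
on 32 generators, by hand. No Hilbert series, degree bound or system of
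parameters is used. We record the exponents of one letter in a word as a monomial
in commuting variables. One identity between these variables (Lemma
\ref{descent}) leaves at most three traces to consider in each bidegree beyond
$(3,3)$, and none in total degree above 10. This bounds the number of generators
(Proposition \ref{upper}). That the listed traces attain the bound is seen by
reading off one coefficient when a matrix is diagonal, and in degree 10 from one
explicit pair (Proposition \ref{lower}). Algebraic independence comes from a
block triangular Jacobian (Proposition \ref{indep}). The last section deduces
the result for $\SU(3,1)$ (Theorem \ref{su}), following \cite{GL}.

Several of these ideas have earlier sources. Encoding exponents by commuting
variables, and evaluating on a diagonal matrix and a cycle of matrix units, is
the device behind Formanek's central polynomials \cite{for}. The exponent pattern
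$(3,2,1,0)$ is that of Kuzmin's lower bound for nil algebras \cite{kuz}. Lemma
\ref{descent} is a commutative version of Higman's identity
$u^{n-1}wv^{n-1}=0$ in nil algebras of index $n$ \cite{hig}. The work closest to
our upper bound is that of Lopatin \cite[Section 5]{lop}, whose canonical words
for the identity $u^4=0$ include the exponent patterns and several of the sign
rules of Lemma \ref{cubes}. Bounding the number of generators by the tangent
space at the trivial representation is the idea of \cite{GL}, where the case of
$\SL(2,\C)$ is credited to Sikora.

\section{Preliminaries}

\subsection{Rings of invariants}

Let $x,y$ be generic $4\times4$ matrices, and let
$R=\C[\mathfrak{gl}(4,\C)^2]^{\SL(4,\C)}$ be the ring of polynomials in their
entries that are invariant under simultaneous conjugation. Let
$\fX=\SL(4,\C)^2\quot\SL(4,\C)$ be the character variety of the rank 2 free
group. We use two general facts. First, $R$ is generated by the traces of all
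non-empty words in $x$ and $y$ \cite{pro,raz}. Second, since taking invariants of
a reductive group is exact,
\begin{equation}\label{quotient}
\C[\fX]=R/(\det x-1,\ \det y-1).
\end{equation}

Let $R_+$ be the ideal of invariants with no constant term. Put $Q=R_+/R_+^2$,
and write $\equiv$ for congruence modulo $R_+^2$. Then $R_+^2$ is spanned by the
products of two or more traces of non-empty words, and $Q$ is spanned by single
traces. By induction on degree, homogeneous elements whose classes span $Q$
generate $R$. We write $Q_{a,k}$ for the part of $Q$ of degree $a$ in $x$ and
degree $k$ in $y$.

Let $u,v$ be linear combinations of non-empty words. The non-leading coefficients
of the characteristic polynomial of $u$ lie in $R_+$, so the Cayley--Hamilton
theorem gives
\begin{equation}\label{nil}
\tr(u^4v)\equiv0.
\end{equation}
If $w$ is a third such combination, replace $u$ by $u+sw$ and take the
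coefficient of $s$ to get
\begin{equation}\label{lin}
\tr\big((u^3w+u^2wu+uwu^2+wu^3)v\big)\equiv0.
\end{equation}

\subsection{Words as monomials}

Fix $k\geq1$ and abbreviate
\[
[a_1a_2\dots a_k]=\tr(x^{a_1}y\,x^{a_2}y\cdots x^{a_k}y).
\]
The linear map $T:\C[t_1,\dots,t_k]\to Q$ sending $t_1^{a_1}\cdots t_k^{a_k}$ to
$[a_1\dots a_k]$ takes the forms of degree $a$ onto $Q_{a,k}$. It is unchanged by
a cyclic shift of the variables.

Let $h_d$ denote the sum of all monomials of degree $d$ in the indicated
variables. For $S\subset\{1,\dots,k\}$, let $J_n(S)$ be the ideal generated by
\[
t_i^n\quad(i\in S),\qquad h_{n-1}(t_i,t_j)\quad(i,j\in S,\ i\neq j).
\]
By \eqref{nil}, $T$ kills the multiples of $t_i^4$. It also kills
$h_3(t_i,t_j)\,t_1^{a_1}\cdots t_k^{a_k}$ for $i<j$. Indeed, this is \eqref{lin}
with $u=x$, with $w=x^{a_i}y\cdots x^{a_{j-1}}y$, and with $v$ the rest of the
cyclic word. Hence $T$ is defined on the graded ring
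\[
\mathcal{B}=\C[t_1,\dots,t_k]/J_4(\{1,\dots,k\}),
\]
on which the symmetric group $S_k$ acts. In the next two lemmas, different
letters used as subscripts of $t$ denote different indices.

\begin{lemma}\label{descent}
If $n\geq2$ and $i\in S$, then $t_i^{n-1}J_{n-1}(S-\{i\})\subset J_n(S)$.
\end{lemma}

\begin{proof}
Work modulo $J_n(S)$. Since $t_i^n=0$, we have
$t_i^{n-1}t_j^{n-1}=t_i^{n-1}h_{n-1}(t_i,t_j)=0$. Next let
$g=h_{n-2}(t_i,t_j,t_l)$. Then
\[
(t_i-t_j)g=h_{n-1}(t_i,t_l)-h_{n-1}(t_j,t_l)=0,
\]
and so
$0=h_{n-1}(t_i,t_j)\,g=n\,t_i^{n-1}g=n\,t_i^{n-1}h_{n-2}(t_j,t_l)$.
\end{proof}

\begin{lemma}\label{cubes}
Let $K=\bigoplus_aK_a$ be the ideal of $\mathcal{B}$ generated by
$t_1^3,\dots,t_k^3$.
\begin{enumerate}
\item A monomial of degree at least $4$ that is not square-free lies in $K$.
\item $K_4$ is spanned by the $t_i^3t_j$.
\item $K_5$ is spanned by the $t_i^3t_j^2$, and $t_i^3t_j^2=-t_i^2t_j^3$.
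\item $K_6=0$ unless $k$ is $3$ or $4$. In those cases it is spanned by
$t_1^3t_2^2t_3$, and $S_k$ acts on it by the sign.
\item $K_a=0$ for $a\geq7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $K$ the relation $h_3(t_i,t_j)=0$ reads $t_it_j(t_i+t_j)=0$. Multiplying
by $t_i$ gives $t_i^2t_j^2=0$. Also $t_it_jt_l$ is killed by $t_i+t_j$, $t_i+t_l$
and $t_j+t_l$, hence by $t_i$. A monomial as in (1) is divisible by some $t_i^3$,
$t_i^2t_j^2$ or $t_i^2t_jt_l$, which proves (1).

Applying Lemma \ref{descent} for $n=4,3,2$ in turn, we find that in $\mathcal{B}$
\[
\begin{array}{ll}
t_i^3 & \text{is killed by } t_i,\ \ t_j^3,\ \ t_j^2+t_jt_l+t_l^2;\\[2pt]
t_i^3t_j^2 & \text{is killed by } t_i,\ \ t_j,\ \ t_l^2,\ \ t_l+t_m;\\[2pt]
t_i^3t_j^2t_l & \text{is killed by every variable, and by } h_0=1
\text{ if } k\geq5.
\end{array}
\]
Multiplying by one variable at a time, we see that $K_4$, $K_5$ and $K_6$ are
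spanned by the $t_i^3t_j$, the $t_i^3t_j^2$ and the $t_i^3t_j^2t_l$ respectively,
that $K_6=0$ unless $k\in\{3,4\}$, and that (5) holds. The sign rule in (3) is
$t_i^2h_3(t_i,t_j)=0$. Finally, $t_1^3t_2^2t_3$ changes sign under the
transposition $(1\,2)$ by (3), under $(2\,3)$ because $t_1^3h_3(t_2,t_3)=0$, and,
when $k=4$, under $(3\,4)$ because $t_1^3t_2^2(t_3+t_4)=0$.
\end{proof}

\section{The \texorpdfstring{$\SL(4,\C)$}{SL(4,C)} character variety in rank 2}

In this section we show that the 32 traces of \cite{do} give a basis of $Q$, and
then we impose the two determinant conditions. Let $\cG_1$ be the set of traces
of the 17 words in the middle column of Table \ref{words}, let $\cG_2$ be the set
of traces of the 15 words in the right column, and put $\cG=\cG_1\cup\cG_2$.

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Length & $\cG_1$ & $\cG_2$\\ \hline
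1 & $x,\ y$ & \\ \hline
2 & $x^2,\ xy,\ y^2$ & \\ \hline
3 & $x^3,\ x^2y,\ xy^2,\ y^3$ & \\ \hline
4 & $x^4,\ x^3y,\ x^2y^2,\ xy^3,\ y^4,\ xyxy$ & \\ \hline
5 & & $x^3y^2,\ y^3x^2$\\ \hline
6 & $(x^2y)^2,\ (y^2x)^2$ & $x^2y^2xy,\ y^2x^2yx$\\ \hline
7 & & $x^3y^2xy,\ y^3x^2yx$\\ \hline
8 & & $x^3y^2x^2y,\ y^3x^2y^2x,$\\
  & & $x^3y^3xy,\ y^3x^3yx$\\ \hline
9 & & $x^3yx^2yxy,\ y^3xy^2xyx,$\\
  & & $x^2y^2xyx^2y,\ y^2x^2yxy^2x$\\ \hline
10 & & $x^3y^3x^2y^2$\\ \hline
\end{tabular}
\smallskip
\caption{The words whose traces form $\cG$}\label{words}
\end{table}

Let $\cG_{a,k}$ consist of the elements of $\cG$ of bidegree $(a,k)$. For
$a\neq k$, exchanging $x$ and $y$ carries $Q_{a,k}$ to $Q_{k,a}$ and $\cG_{a,k}$
to $\cG_{k,a}$. So in the next two proofs \emph{we assume that $a\geq k$}. In
this range $\cG_{a,k}$ has two elements in bidegrees $(2,2)$, $(3,3)$, $(4,4)$.
It has one element in bidegrees $(a,0)$ for $1\leq a\leq4$, $(a,1)$ for
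$1\leq a\leq3$, and
\[
(3,2),\ (4,2),\ (4,3),\ (5,3),\ (5,4),\ (5,5),\ (6,3).
\]
Otherwise it is empty.

\begin{proposition}\label{upper}
In every bidegree, $\dim Q_{a,k}\leq|\cG_{a,k}|$.
\end{proposition}

\begin{proof}
If $k\leq1$ there is only one cyclic word, and its trace is $\equiv0$ when
$a+k\geq5$ by \eqref{nil}. In bidegree $(2,2)$ there are only two cyclic words.
So let $k\geq2$ and $a\geq3$.

Since $a\geq k$, a square-free monomial of degree $a$ exists only if $a=k$, and
its image under $T$ is then $\tr((xy)^k)$. We may discard this trace. Indeed,
the coefficient of $s^2$ in $\tr((x+sy)^4(xy)^{k-2})\equiv0$ is a positive
multiple of $\tr((xy)^k)$ plus images of monomials that are not square-free. In
particular, $Q_{a,k}=T(K_a)$ for $a\geq4$ by Lemma \ref{cubes}(1), and the other
parts of that lemma apply.

\emph{Case $a=3$.} Here we use $T(h_3(t_1,t_2))=0$. For $k=2$ the traces are
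$[30]$ and $[21]$, and $2[30]+2[21]\equiv0$. For $k=3$ the remaining traces are
$[300]$, $[210]$ and $[201]$, and $2[300]+[210]+[201]\equiv0$. This gives the
bounds $1,2$ for $k=2,3$.

\emph{Case $a=4$.} The traces $b_i=\tr(x^3y^ixy^{k-i})$ with $0<i<k$ span. For
$k=3,4$ their sum is $\equiv0$, by \eqref{lin} with $(u,w,v)=(y,x,x^3y^{k-3})$
and by \eqref{nil}. This gives the bounds $1,1,2$ for $k=2,3,4$.

\emph{Case $a=5$.} The traces $c_i=\tr(x^3y^ix^2y^{k-i})$ with $0<i<k$ span, and
$c_i\equiv-c_{k-i}$. For $k=5$ we also have $c_1\equiv0$, as its word contains
$y^4$. This gives the bounds $0,1,1,1$ for $k=2,3,4,5$.

\emph{Case $a\geq6$.} Only $(6,3)$ and $(6,4)$ can contribute, each with
dimension at most 1. For $k=4$ the cyclic shift is an odd permutation, so it acts
on $K_6$ by $-1$. Since it preserves $T$, we get $Q_{6,4}=0$.
\end{proof}

\begin{proposition}\label{lower}
In every bidegree, $\cG_{a,k}$ is linearly independent in $Q_{a,k}$.
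\end{proposition}

\begin{proof}
For $k=0$ this holds because the first four power sums in four variables are
algebraically independent.

\emph{Case $1\leq k\leq4$.} Set $x=\diag(t_1,\dots,t_4)$ and $y=(y_{ij})$. For
$f\in R$ let $\gamma(f)\in\C[t_1,\dots,t_4]$ be the coefficient in $f$ of
$y_{12}y_{23}\cdots y_{k1}$ (of $y_{11}$ if $k=1$). Expanding a trace as a sum
over closed walks on $\{1,2,3,4\}$ shows that $\gamma([a_1\dots a_k])$ is the sum
of the $k$ monomials obtained from $t_1^{a_1}\cdots t_k^{a_k}$ by rotating
$(a_1,\dots,a_k)$. A simple cycle does not split into two closed walks. So
$\gamma$ kills any product of traces in which two factors involve $y$. Every
other product of two or more traces has a factor $\tr(x^j)$. Hence
$\gamma(R_+^2)$ lies in the ideal generated by the power sums
$p_j=\sum_it_i^j$, $j\geq1$.

Write a monomial in $t_1,\dots,t_4$ as its string of exponents. Let
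$\varepsilon$ be the linear form that sends a rearrangement of $3210$ to the sign
of that rearrangement, and all other monomials to $0$. Thus $\varepsilon(g)$ is
the coefficient of $t_1^3t_2^2t_3$ in the antisymmetrization of $g$. The
antisymmetrization of $p_jg$ is divisible by $p_j\prod_{i<l}(t_i-t_l)$, which has
degree greater than 6, so $\varepsilon(p_jg)=0$. Therefore, for each monomial
$\mu$, the map $f\mapsto\varepsilon(\mu\,\gamma(f))$ is a linear form on
$Q_{a,k}$.

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
$(a,k)$ & $f\in\cG_{a,k}$ & $\mu$ & $\varepsilon(\mu\,\gamma(f))$\\ \hline
$(a,1)$ & $[a]$ & $(3-a)210$ & $1$\\ \hline
$(2,2)$ & $[20],\ [11]$ & $3010$ & $1,\ 0$\\
 & & $2110$ & $-1,\ 2$\\ \hline
$(3,2)$ & $[30]$ & $0210$ & $1$\\ \hline
$(4,2)$ & $[22]$ & $1010$ & $2$\\ \hline
$(3,3)$ & $[201],\ [210]$ & $2100$ & $0,\ -2$\\
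 & & $3000$ & $-1,\ 1$\\ \hline
$(4,3)$ & $[301]$ & $0200$ & $1$\\ \hline
$(5,3)$ & $[302]$ & $0100$ & $-1$\\ \hline
$(6,3)$ & $[321]$ & $0000$ & $3$\\ \hline
$(4,4)$ & $[3001],\ [3100]$ & $0200$ & $-2,\ 2$\\
 & & $1100$ & $-1,\ -1$\\ \hline
$(5,4)$ & $[2012]$ & $1000$ & $-2$\\ \hline
\end{tabular}
\smallskip
\caption{Linear forms on $Q_{a,k}$}\label{forms}
\end{table}

Table \ref{forms} lists values of these forms, each a sum of at most four signs.
In the last line, for example, the rotations are $2012$, $0122$, $1220$, $2201$.
Multiplying by $\mu=t_1$ gives $3012$, $1122$, $2220$, $3201$, on which
$\varepsilon$ is $-1,0,0,-1$. In each bidegree the values form a non-singular
matrix, as required.

\emph{Case $(a,k)=(5,5)$.} Transposing both matrices reverses the word inside a
trace. A cyclic word in which one of the letters occurs at most twice equals its
reversal. So a product of two or more traces, of total bidegree $(5,5)$, is
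unchanged by transposition unless one factor has degree at least 3 in each
letter. In that event another factor has degree at most 2 in each letter; call
such a trace \emph{small}. Consequently, at a pair where all small traces vanish,
every element of $R_+^2$ of bidegree $(5,5)$ takes the same value as at the
transposed pair.

Take $X=E_{12}+E_{23}+E_{34}$, where the $E_{ij}$ are the matrix units, and
\[
Y=\begin{pmatrix}0&1&0&-2\\1&0&-1&0\\0&-1&0&0\\1&0&0&0\end{pmatrix},
\qquad\text{so that}\qquad
Y^2=\begin{pmatrix}-1&0&-1&0\\0&2&0&-2\\-1&0&1&0\\0&1&0&-2\end{pmatrix}.
\]
Both $X$ and $Y$ exchange the odd and even coordinates, so words of odd length
have trace zero. The other small traces are those of $X^2$, $XY$, $Y^2$, $X^2Y^2$
and $(XY)^2$. They vanish too, as one sees from $X^2=E_{13}+E_{24}$ and
$XY=E_{11}-E_{22}-E_{13}+E_{31}$. But $X^3=E_{14}$ and $(Y^3)_{41}=-1$, so
\begin{align*}
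\tr(X^3Y^3X^2Y^2)&=(Y^3)_{41}(Y^2)_{31}=1,\\
\tr(Y^2X^2Y^3X^3)&=(Y^2)_{42}(Y^3)_{41}=-1.
\end{align*}
Hence $\tr(x^3y^3x^2y^2)\notin R_+^2$.
\end{proof}

The two propositions show that $\cG$ is a basis of $Q$. This is the theorem on 32
generators of \cite{ds,do}. The next statement is originally due to Teranishi
\cite{ter}.

\begin{proposition}\label{indep}
The $17$ elements of $\cG_1$ are algebraically independent in $R$.
\end{proposition}

\begin{proof}
Take $x=\diag(t_1,\dots,t_4)$ with the $t_i$ distinct and $t_1+t_2\neq0$. The
four traces $\tr(x^a)$ have independent differentials in the $t_i$ and do not
involve $y$. So it suffices to show that the other 13 traces have independent
differentials in $y$ at the point
\[
y=E_{12}+E_{23}+E_{24}+E_{31}+E_{41}.
\]
This is the adjacency matrix of the graph $1\to2\to\{3,4\}\to1$. The derivative
with respect to $y_{ij}$ of a trace of degree $k$ in $y$ is a sum over the walks
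of length $k-1$ from $j$ to $i$, and the ends of a walk determine its length
modulo 3. Also, the traces with $k=1$ involve only the $y_{ii}$. So the Jacobian
in the 13 variables named below is block triangular, with one diagonal block for
each $k$.

The traces of $y,xy,x^2y,x^3y$ and the variables $y_{ii}$ give a Vandermonde
matrix. The traces of $y^3,xy^3$ with the variables $y_{23},y_{24}$, and the
traces of $y^4,(y^2x)^2$ with the variables $y_{34},y_{43}$, give
\[
\begin{pmatrix}3&3\\t_1+t_2+t_3&t_1+t_2+t_4\end{pmatrix},\qquad
\begin{pmatrix}4&4\\2(t_1t_3+t_2t_4)&2(t_1t_4+t_2t_3)\end{pmatrix}.
\]
Their determinants $3(t_4-t_3)$ and $8(t_1-t_2)(t_4-t_3)$ are non-zero.

There remain the traces of $y^2,xy^2,x^2y^2,xyxy,(x^2y)^2$, with the variables
$y_{21},y_{13},y_{14},y_{32},y_{42}$. The column of $y_{ij}$ is
$(2,\,s,\,s^2-2p,\,2p,\,2p^2)$, where $(s,p)=(t_i+t_j,\,t_it_j)$. A dependence
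among the rows would give a non-zero polynomial in $s,p$ of degree at most 2,
with no $sp$ term, vanishing at these five points. For $i=1,2$, three distinct
points among the five lie on the line $p-t_is+t_i^2=0$. So the polynomial would
be a scalar multiple of $(p-t_1s+t_1^2)(p-t_2s+t_2^2)$. This is impossible, since
the coefficient of $sp$ in that product is $-(t_1+t_2)\neq0$.
\end{proof}

\begin{theorem}\label{main}
The $30$ traces in $\cG-\{\tr(x^4),\tr(y^4)\}$ generate $\C[\fX]$, and no set of
fewer than $30$ elements generates $\C[\fX]$. The $15$ traces in
$\cG_1-\{\tr(x^4),\tr(y^4)\}$ form a maximal algebraically independent subset of
$\C[\fX]$.
\end{theorem}

\begin{proof}
Since $\cG$ is a basis of $Q$, it generates $R$. By Newton's identities,
$\det x+\frac14\tr(x^4)$ is a polynomial in $\tr(x),\tr(x^2),\tr(x^3)$, and
likewise for $y$. So in both $\cG$ and $\cG_1$ we may replace
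$\tr(x^4),\tr(y^4)$ by $\det x,\det y$ without changing the algebra generated.
By \eqref{quotient}, the 30 traces generate $\C[\fX]$.

Let $\mathfrak m\subset R$ and $\mathfrak n\subset\C[\fX]$ be the maximal ideals
of the pair $(I,I)$. The translation $(x,y)\mapsto(x+I,y+I)$ commutes with
conjugation, so it induces an automorphism of $R$ taking $\mathfrak m$ to $R_+$.
Thus $\dim\mathfrak m/\mathfrak m^2=\dim Q=32$. Since \eqref{quotient} imposes
only two equations, $\dim\mathfrak n/\mathfrak n^2\geq30$. Any generators of
$\C[\fX]$, after subtracting constants, span $\mathfrak n/\mathfrak n^2$. So
there are at least 30 of them.

Suppose that the 15 traces map $\SL(4,\C)^2$ into a hypersurface
$Z\subset\C^{15}$. Every pair of invertible matrices has the form
$(\alpha A,\beta B)$ with $\alpha,\beta\in\C^*$ and $A,B\in\SL(4,\C)$. By
homogeneity, the values of the 15 traces and the two determinants on such pairs
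lie in the image of a morphism $(\C^*)^2\times Z\to\C^{17}$. This image has
dimension at most 16, contrary to Proposition \ref{indep}. Hence the 15 traces
are algebraically independent on $\fX$. Finally, a generic pair is irreducible,
so its orbit has dimension 15. Thus $\dim\fX\leq30-15$, and the set is maximal.
\end{proof}

The same basis of $Q$ yields the symmetric coordinates of \cite{GL}. Let
$\mathcal S$ be obtained from the 30 traces of Theorem \ref{main} by replacing
each $x^3$ and $y^3$ in Table \ref{words} with $x^{-1}$ and $y^{-1}$. Put
$\sigma(v)=\frac12(\tr(v)^2-\tr(v^2))$. For $v\in\SL(4,\C)$, multiplying the
characteristic equation of $v$ by $uv^{-2}$ and taking traces gives
\begin{equation}\label{flip}
\tr(uv^2)+\tr(uv^{-2})
=\tr(v)\tr(uv)-\sigma(v)\tr(u)+\tr(v^{-1})\tr(uv^{-1}).
\end{equation}

\begin{corollary}\label{sym}
The set $\mathcal S$ generates $\C[\fX]$. It still does so when $\tr(xy^2)$ and
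$\tr(yx^2)$ are replaced by $\tr(xy^{-2})$ and $\tr(yx^{-2})$.
\end{corollary}

\begin{proof}
By the Cayley--Hamilton theorem, the adjugate $\adj(x)$ differs from $-x^3$ by a
polynomial in $x$ with coefficients in $R_+$. By Newton's identities,
$\tr(\adj(x))\equiv\frac13\tr(x^3)$ and $\det x\equiv-\frac14\tr(x^4)$. So if we
replace $\tr(x^4),\tr(y^4)$ in $\cG$ by determinants and then all cubes by
adjugates, each class in $Q$ is multiplied by a non-zero scalar. The new set
therefore generates $R$, and on $\fX$ it restricts to $\mathcal S\cup\{1\}$. The
second claim follows from \eqref{flip} with $(u,v)=(x,y)$ and $(y,x)$.
\end{proof}

\section{The \texorpdfstring{$\SU(3,1)$}{SU(3,1)} character variety in rank 2}

Let $H=\diag(1,1,1,-1)$, and let $\SU(3,1)$ be the group of $A\in\SL(4,\C)$ with
$A^*HA=H$. Its elements satisfy
\begin{equation}\label{bar}
\tr(A^{-1})=\overline{\tr(A)}.
\end{equation}
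A pair in $\SU(3,1)$ is \emph{polystable} if its conjugation orbit is closed.
Its $\SL(4,\C)$-orbit is then closed too \cite{bir}, and distinct closed
$\SL(4,\C)$-orbits are distinct points of $\fX$. For completeness we derive the
coordinates for such pairs; the elimination is the one found in \cite{GL}.

\begin{theorem}\label{su}
Remove from $\mathcal S$ the traces of the eight words
\begin{gather*}
x^{-1},\quad y^{-1},\quad xy^{-1},\quad y^{-1}x^{-1}yx,\\
x^{-1}y^2,\quad y^{-1}x^2,\quad y^2x^2yxy^2x,\quad x^2y^2xyx^2y.
\end{gather*}
The remaining $22$ traces determine the image in $\fX$ of any pair in $\SU(3,1)$.
They determine a polystable pair up to conjugation in $\SL(4,\C)$, and a pair
acting irreducibly on $\C^4$ up to conjugation in $\SU(3,1)$.
\end{theorem}

\begin{proof}
By Corollary \ref{sym}, for the first claim we need only recover the eight
traces. By \eqref{bar}, the first four are the complex conjugates of the traces
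of $x$, $y$, $x^{-1}y$ and $x^{-1}y^{-1}xy$.

Apply \eqref{flip} with $(u,v)=(x^{-1},y)$. The first term is $\tr(x^{-1}y^2)$.
The other terms involve only the traces of $x$, $y$, $y^2$, $xy$, $x^{-1}y$,
$xy^2$ and their conjugates. Next take $(u,v)=(xyx,y^2x)$. The first term is
$\tr(y^2x^2yxy^2x)$. Since $uv^{-1}=xy^{-1}$ and $uv^{-2}=(y^2xyx^{-1})^{-1}$,
the other terms involve only the traces of $x^2y$, $xy^2$, $(y^2x)^2$,
$y^2x^2yx$, $x^{-1}y$, $x^{-1}y^2xy$ and their conjugates. Exchanging $x$ and $y$
recovers the last two traces. This proves the first claim, and with it the claim
about polystable pairs.

Finally, suppose that $g\in\SL(4,\C)$ conjugates an irreducible pair in
$\SU(3,1)$ to another pair in $\SU(3,1)$. The first pair preserves both $H$ and
$g^*Hg$, so $g^*Hg=\lambda H$ with $\lambda$ real, by Schur's lemma. Comparing
signatures and determinants gives $\lambda=1$.
\end{proof}

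\begin{corollary}
The $22$ traces are determined by $39$ of their $44$ real and imaginary parts.
\end{corollary}

\begin{proof}
The number $\sigma(w)$ is the second elementary symmetric function of the
eigenvalues of $w$, so $\sigma(w^{-1})=\sigma(w)$ on $\SL(4,\C)$. By \eqref{bar}
it is real on $\SU(3,1)$. Thus $\tr(w)$ determines the imaginary part of
$\tr(w^2)$. Apply this to $w=x,\ y,\ xy,\ x^2y,\ y^2x$.
\end{proof}

\begin{remark}
For reducible polystable pairs, conjugation must be understood in $\SL(4,\C)$.
If $D=\diag(1,1,-1,-1)$, the pairs $(D,I)$ and $(-D,I)$ have the same traces.
They are not conjugate in $\SU(3,1)$, because the fixed space of $D$ is definite
and that of $-D$ is not.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bir} D. Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math.
(2) \textbf{93} (1971), 459--475.

\bibitem{do} D. \v{Z}. Djokovi\'c, \emph{Poincar\'e series of some pure and mixed
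trace algebras of two generic matrices}, J. Algebra \textbf{309} (2007),
654--671.

\bibitem{ds} V. Drensky and L. Sadikova, \emph{Generators of invariants of two
$4\times4$ matrices}, C. R. Acad. Bulgare Sci. \textbf{59} (2006), 477--484;
arXiv:math/0503146.

\bibitem{egt} F. Eshmatov, X. Garc\'ia-Mart\'inez and R. Turdibaev,
\emph{Noncommutative Poisson structure and invariants of matrices},
arXiv:2402.06909.

\bibitem{for} E. Formanek, \emph{Central polynomials for matrix rings},
J. Algebra \textbf{23} (1972), 129--132.

\bibitem{gold} W. M. Goldman, \emph{Trace coordinates on Fricke spaces of some
simple hyperbolic surfaces}, arXiv:0901.1404.

\bibitem{GL} K. Gongopadhyay and S. Lawton, \emph{Invariants of pairs in
$\SL(4,\C)$ and $\SU(3,1)$}, Proc. Amer. Math. Soc. \textbf{145} (2017),
4703--4715.

\bibitem{hig} G. Higman, \emph{On a conjecture of Nagata}, Proc. Cambridge
Philos. Soc. \textbf{52} (1956), 1--4.

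\bibitem{kuz} E. N. Kuzmin, \emph{On the Nagata--Higman theorem} (Russian),
Mathematical Structures, Computational Mathematics, Mathematical Modeling, Sofia,
1975, 101--107.

\bibitem{law} S. Lawton, \emph{Generators, relations and symmetries in pairs of
$3\times3$ unimodular matrices}, J. Algebra \textbf{313} (2007), 782--801.

\bibitem{law2} S. Lawton, \emph{Minimal affine coordinates for $\SL(3,\C)$
character varieties of free groups}, J. Algebra \textbf{320} (2008), 3773--3810.

\bibitem{law3} S. Lawton, \emph{Algebraic independence in $\SL(3,\C)$ character
varieties of free groups}, J. Algebra \textbf{324} (2010), 1383--1391.

\bibitem{lop} A. A. Lopatin, \emph{On the nilpotency degree of the algebra with
identity $x^n=0$}, J. Algebra \textbf{371} (2012), 350--366.

\bibitem{pro} C. Procesi, \emph{The invariant theory of $n\times n$ matrices},
Adv. Math. \textbf{19} (1976), 306--381.

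\bibitem{raz} Yu. P. Razmyslov, \emph{Trace identities of full matrix algebras
over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38}
(1974), 723--756.

\bibitem{ter} Y. Teranishi, \emph{The ring of invariants of matrices}, Nagoya
Math. J. \textbf{104} (1986), 149--161.

\bibitem{vl} M. R. Vaughan-Lee, \emph{An algorithm for computing graded
algebras}, J. Symbolic Comput. \textbf{16} (1993), 345--354.

\end{thebibliography}

\end{document}
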